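\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{remark}
\newtheorem*{notation}{Notation}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\II}{\mathbb{I}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\VV}{\mathbf{V}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}
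\newcommand{\bG}{\boldsymbol{\Gamma}}
\newcommand{\mat}[4]{\left[\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right]}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{Im}

\title[Semi-ordinary $\Lambda$-adic Klingen Eisenstein series]
{Semi-ordinary $\Lambda$-adic Klingen Eisenstein series
for symplectic groups and their classical weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be any prime and $0\le r<n$. To every semi-ordinary $\Lambda$-adic
cuspidal eigenform of genus $r$, with arbitrary tame level and nebentypus, we
attach a $\Lambda$-adic Eisenstein series of genus $n$. Its constant term is
given by a product of $p$-adic $L$-functions, and an explicit squarefree
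polynomial clears all its denominators. We prove that it is classical at every
arithmetic point of weight $\kappa\ge(n+r+1)/2$ and at only finitely many
others. In tame level one, every non-cuspidal semi-ordinary $\Lambda$-adic
eigenform arises in this way. Kawamura's $\Lambda$-adic Siegel Eisenstein series
is the case $r=0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $p$ be a prime, $\psi$ a Dirichlet character whose modulus is divisible by
$p$, and $\kappa\ge1$ an integer with $\psi(-1)=(-1)^\kappa$. The Eisenstein
series
\[
\frac{L(1-\kappa,\psi)}{2}
+\sum_{m\ge1}\Bigl(\sum_{d\mid m}\psi(d)d^{\kappa-1}\Bigr)q^m
\]
is a modular form of weight $\kappa$ fixed by Atkin's operator. Its coefficients
vary $p$-adically with $(\kappa,\psi)$, and Hida \cite{Hi} and Wiles \cite{Wi}
assembled these forms into the ordinary $\Lambda$-adic Eisenstein series.

In genus $n$, Atkin's operator becomes the operator $U$ which acts on Fourier
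coefficients by $a(T)\mapsto a(pT)$. Forms on which its eigenvalues are $p$-adic
units are called \emph{semi-ordinary}. Takemori \cite{Tak} and Kawamura
\cite{Kaw} interpolated the semi-ordinary Siegel Eisenstein series. In the
notation fixed at the end of this section, Kawamura's result reads as follows.

\begin{fact}[Theorem 5.4 in \cite{Kaw}]\label{fact}
Assume that $p$ and $M$ are odd, that $\chi$ is primitive modulo $M$, and that
$\chi^2$ is ramified at each prime factor of $M$. Then there is a $U$-invariant
element of $\Lambda[[\bq]]^{(n)}$ which interpolates explicit multiples of the
$p$-stabilized Siegel Eisenstein series and specializes to a classical Hecke
eigenform at each arithmetic point of weight $\kappa>n(n+1)/2$.
\end{fact}

For $M=1$, odd $p$ and trivial or quadratic nebentypus, B\"ocherer, Gunji and
Kikuta \cite{BGK} have since obtained modularity for $\kappa\ge(n+1)/2$.

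In genus $n$ there are $n$ kinds of holomorphic Eisenstein series. For each
$0\le r<n$, a cusp form $f$ of genus $r$ and weight $\kappa$ has a Klingen
Eisenstein series $[f]^n_r$, which converges for $\kappa>n+r+1$.
Fact~\ref{fact} concerns $r=0$. In this article we extend it to every $r$, remove
the assumptions on $p$, $M$ and $\chi$, and find the best possible bound on the
weight.

Let $\ff$ be a semi-ordinary $\Lambda$-adic cuspidal eigenform of genus $r$. We
construct a semi-ordinary eigenform $\cE^{(n)}_\ff$ of genus $n$ whose image under
the iterated Siegel operator is
\[
\Phi^{n-r}\cE^{(n)}_\ff
=2^{\,r-[(n+r+1)/2]}\,\cL_\ff\prod_{i=r+1}^{[(n+r)/2]}\cZ_i\cdot\ff .
\]
Here $\cZ_i$ interpolates $L(1-2\kappa+2i,\psi^2)$. The element $\cL_\ff\ne0$ is
independent of $n$ and interpolates the twisted standard $L$-function of $\ff$ at
$r+1-\kappa$. Our main result, Theorem~\ref{main}, includes the following
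assertions.
\begin{enumerate}
\item[(i)] The series $\cE^{(n)}_\ff$ becomes integral after multiplication by an
explicit squarefree polynomial $\cD_{n+r}$, which is $1$ unless $\chi^2$ is
trivial.
\item[(ii)] It is classical at \emph{every} arithmetic point of weight
$\kappa\ge(n+r+1)/2$.
\item[(iii)] It is classical at only finitely many arithmetic points of smaller
weight. Each weight carries infinitely many arithmetic points, so the bound in
(ii) is optimal for every $\ff$ and every $n>r$.
\item[(iv)] For $M=1$ it interpolates the semi-ordinary projections of the series
$[f]^n_r$, and every non-cuspidal semi-ordinary $\Lambda$-adic eigenform is a
multiple of some $\cE^{(n)}_\ff$.
\end{enumerate}
For example, the genus two Eisenstein series of a Hida family is classical in all
weights $\kappa\ge2$, although Klingen's series converges only for $\kappa\ge5$.

We obtain $\cE^{(n)}_\ff$ by restricting the Siegel family of genus $n+r$ to
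$\mathfrak H_n\times\mathfrak H_r$. This rests on the pullback formula of Garrett
\cite{Ga} and B\"ocherer \cite{B1}, with a twist of the kind introduced by
B\"ocherer and Schmidt \cite{BS}. The idea of interpolating Klingen series through
pullbacks is not new: see Panchishkin \cite{Pa} for genus two, and \cite{SU,EW}
for unitary groups in corank one. For odd $p$, Liu and Rosso \cite{LiR}, building
on Pilloni \cite{Pi}, developed Hida theory for non-cuspidal Siegel forms. Their
fundamental exact sequence lifts families from the boundary abstractly, and our
$\cL_\ff$ is a normalization of their improved $p$-adic $L$-function. Our
contribution is the explicit integral family in arbitrary corank, together with
the determination of its classical weights. We use no classicality theorem for
$p$-adic modular forms.

In \S2 we treat the Siegel family, following the computation of Shimura
\cite{S3} and of \cite{BGK}. In \S3 we study Hecke operators, and in \S4 the
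pullback. The main theorem is proved in \S5.

\begin{notation}
Fix any prime $p$, any positive integer $M$ prime to $p$, and any Dirichlet
character $\chi$ modulo $M$, primitive or not. We identify $\CC$ with $\CC_p$. Put
$\mathbf p=p$ for odd $p$ and $\mathbf p=4$ for $p=2$, and put $u=1+\mathbf p$. Let
$\omega$ be the Teichm\"uller character modulo $\mathbf p$, and fix an integer $a$
such that $\chi\omega^a$ is even. Let $\Lambda=\Z_p[\chi][[X]]$, let $\KK$ be a
finite extension of its fraction field, and let $\II$ be the integral closure of
$\Lambda$ in $\KK$. For a prime $l\nmid Mp$ put
\[
\Psi(l)=\chi\omega^a(l)\,(1+X)^{\log_pl/\log_pu}\in\Lambda^\times .
\]

An \emph{arithmetic point} is a continuous $\Z_p[\chi]$-algebra map
$P:\II\to\CC_p$, written $x\mapsto x(P)$, which sends $1+X$ to
$\varepsilon(u)u^\kappa$. Here $\kappa\in\Z$ is its \emph{weight} and $\varepsilon$
is a character of finite order of $1+\mathbf p\Z_p$. We regard
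$\psi=\chi\omega^{a-\kappa}\varepsilon$ as a Dirichlet character modulo $Mp^\nu$
with $\nu\ge1$ minimal, and we put $N=M^2p^\nu$. Thus $\psi(-1)=(-1)^\kappa$ and
$\Psi(l)(P)=\psi(l)l^\kappa$. The symbols $\kappa,\psi,\nu,N$ always refer to the
point under discussion. We call $P$ \emph{tame} if $\kappa>0$ and
$\omega^{a-\kappa}\varepsilon$ is trivial. ``Almost all'' means all but finitely
many. A nonzero element of $\II$ vanishes at only finitely many points. The symbol
$L^*$ denotes a primitive $L$-function with its Euler factors at the primes
dividing $Mp$ removed.

Let $\sM^{(n)}_\kappa(N,\psi)\supset\sS^{(n)}_\kappa(N,\psi)$ be the spaces of
holomorphic modular forms and cusp forms on the Siegel half space $\mathfrak H_n$
for $\Gamma_0(N)$, with character $\psi(\det D)$. For $g=\mat ABCD$ of similitude
$c>0$ put
\[
(F\|g)(Z)=c^{\,n\kappa-n(n+1)/2}\det(CZ+D)^{-\kappa}F(gZ).
\]
We write $\mathbf e(x)=\exp(2\pi\sqrt{-1}x)$ and $\bq^T=\mathbf e(\tr TZ)$. The
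module $\II[[\bq]]^{(n)}$ consists of the formal sums $\sum a(T)\bq^T$ over
half-integral $T\ge0$ of size $n$. The spaces above, and those for principal
congruence subgroups, are spanned by forms whose Fourier coefficients are integers
of a cyclotomic field \cite{S3,FC}. We say that $\mathbf F\in\II[[\bq]]^{(n)}$ is
\emph{classical at} $P$ if $\mathbf F(P)\in\sM^{(n)}_\kappa(N^j,\psi)$ for some
$j\ge1$. Finally, $\mathbf n(S)=\mat1S01$ and
$\bG_m(s)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-j/2)$.
\end{notation}

\section{Siegel Eisenstein series of small weight}

Let $T$ be a half-integral symmetric matrix of size $m$ and rank $t$. It is
$\GL(m,\Z)$-equivalent to $\diag(T',0)$ with $T'$ nondegenerate. For even $t$ let
$\chi_T$ be the character of $\Q(\{(-1)^{t/2}\det T'\}^{1/2})$. Let
$F_l(T';z)\in\Z[z]$ be the polynomial part of the Siegel series at $l$
\cite{S2,Kat}. It equals $1$ for almost all $l$. It is unchanged by
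$\GL(t,\Z_l)$-equivalence and by multiplication of $T'$ by an $l$-adic unit. For
$t=0$ we put $\chi_T=1$ and $F_l=1$. Given an arithmetic point and $w\in\CC$, put
\begin{multline*}
A_m(T;w)=\prod_{i=[t/2]+1}^{[m/2]}L^*(1-2w+2i,\psi^2)
\prod_{l\nmid Mp}F_l(T';\psi(l)l^{w-t-1})\\
\times\begin{cases}L^*(1-w+t/2,\chi_T\psi)&\text{if $t$ is even},\\
1&\text{if $t$ is odd}.\end{cases}
\end{multline*}

For an even Dirichlet character $\theta$ with values in $\Z_p[\chi]$, the
Kubota--Leopoldt function $\cL(\theta;X)$ satisfies
$\cL(\theta;\varepsilon(u)u^k-1)=L^*(1-k,\theta\omega^{-k}\varepsilon)$ for $k\ge1$.
It lies in $2\Lambda$ unless $\theta$ comes from a character $\varepsilon_0$ of
$1+\mathbf p\Z_p$. In that case
$(\varepsilon_0(u)(1+X)-1)\cL(\theta;X)\in2\Lambda$, and the function
$k\mapsto\cL(\theta;\varepsilon_0(u)^{-1}u^k-1)$ has at $k=0$ the same residue
$-\prod_{l\mid Mp}(1-l^{-1})$ as the complex function $L^*(1-k,1)$; see
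\cite[Chapters 5 and 7]{Wa}. Put
\[
\cZ_i=\cL\bigl(\chi^2\omega^{2a-2i};u^{-2i}(1+X)^2-1\bigr),
\]
and define $\cG^{(m)}=\sum_{T\ge0}\cA_m(T)\bq^T$ by
\begin{multline}\label{A}
\cA_m(T)=2^{[(t+1)/2]-[(m+1)/2]}\prod_{i=[t/2]+1}^{[m/2]}\cZ_i
\prod_{l\nmid Mp}F_l(T';\Psi(l)l^{-t-1})\\
\times\begin{cases}\cL\bigl(\chi_T\chi\omega^{a-t/2};u^{-t/2}(1+X)-1\bigr)
&\text{if $t$ is even},\\1&\text{if $t$ is odd}.\end{cases}
\end{multline}
Under the assumptions of Fact~\ref{fact}, this is Kawamura's series before its
denominator is cleared.

Call an arithmetic point \emph{$m$-special} if either $1\le\kappa\le m/2$ and
$\psi^2=1$, or $\kappa=0$ and $\psi=1$. There are finitely many such points. Let
$\cD_m\in\Z_p[X]$ be the monic polynomial whose roots are the values of $X$ at
these points, each taken once.

On the complex side, put $\sigma=m+1-w$, $s=(\sigma-\kappa)/2$ and
$J(B)=\det(B)^{-\kappa}|\det B|^{-2s}$. For a rational matrix $R$, let $\mu(R)$ be
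the product of the denominators of its elementary divisors. Define
\[
E^{(m)}(Z,w)=L^*(\sigma,\psi)\prod_{i=1}^{[m/2]}L^*(2\sigma-2i,\psi^2)\,
\det(\im Z)^s\sum_{R\in\Sym_m(\Q)}\frac{\psi(\mu(R))}{\mu(R)^{\sigma}}\,J(Z+R).
\]
This is the normalized Eisenstein series of weight $\kappa$ and character $\psi$ at
the cusp $0$ of $\Gamma_0(Mp^\nu)$. It converges for
$\operatorname{Re}\sigma>m+1$ and continues meromorphically in $w$. Put
\[
C_m=(-2\sqrt{-1})^{m\kappa}\,2^{-m(m-1)/2}\,\pi^{m(m+1)/2}\,
\bG_m\bigl(\tfrac{m+1}2\bigr)^{-1}.
\]

\begin{prop}\label{siegel}
Let $m\ge1$.
\begin{enumerate}
\item[(I)] $\cD_m\cG^{(m)}\in\Lambda[[\bq]]^{(m)}$.
\item[(II)] If $2\kappa>m$, then $E^{(m)}(Z,w)$ is regular at $w=\kappa$, with
value $C_m\cG^{(m)}(P)$.
\item[(III)] If $2\kappa>m$ or $P$ is $m$-special, then
$(\cD_m\cG^{(m)})(P)\in\sM^{(m)}_\kappa(Mp^\nu,\psi)$.
\end{enumerate}
\end{prop}

\begin{proof}
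(I) The poles of $\cZ_i$ are simple and lie at points with $\kappa=i$ and
$\psi^2=1$. The last factor of \eqref{A} has at most a simple pole, at a point with
$\kappa=t/2$ and $\psi=\chi_T$. All these points are $m$-special, and different
factors have their poles at different weights. Moreover \eqref{A} contains at least
$[(m+1)/2]-[(t+1)/2]$ Kubota--Leopoldt factors, and these absorb the power of $2$.

(II) Suppose $T$ has rank $t$ and $b$ positive eigenvalues, and write $Y=\im Z$.
By Poisson summation, the $T$-th Fourier coefficient of $E^{(m)}$ is the product of
the normalizing factor, a Siegel series and a confluent hypergeometric function.
The last two are evaluated in \cite[\S3]{S2} and \cite[(4.34K), (4.35K)]{S1}; the
formulas are reproduced in \cite[\S2.1]{BGK}. They show that the coefficient is
\[
A_m(T;w)\,g_T(w)\,h_T(Y,w),\qquad
g_T(w)=\frac{\prod_{j=t+1}^m\Gamma\bigl(\frac{j+1}2-w\bigr)}
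{\prod_{j=b+1}^m\Gamma\bigl(\frac{j+1-w-\kappa}2\bigr)},
\]
where $h_T$ is entire in $w$, and $h_T(Y,\kappa)=C_m\exp(-2\pi\tr TY)$ if $T\ge0$.

A gamma factor of index $j$ has a pole at $w=\kappa$ exactly when $j$ is odd and
$j<2\kappa$. The quotient of the two factors of index $j$ tends to $1/2$ in that
case, and to $1$ otherwise. So $g_T$ is always regular at $\kappa$.

Assume $2\kappa>m$. Then $A_m(T;w)$ is regular at $\kappa$ as well. If $T\ge0$, we
get $g_T(\kappa)=2^{[(t+1)/2]-[(m+1)/2]}$, in agreement with \eqref{A}. If $b<t$,
then $g_T(\kappa)=0$ unless $t$ is even and $b=t-1$. In this remaining case
\begin{equation}\label{parity}
\chi_T\psi(-1)=-(-1)^{\kappa-t/2},
\end{equation}
so $L^*(1-\kappa+t/2,\chi_T\psi)=0$. (For $\zeta(0)$ the zero comes from the removal
of the Euler factor at $p$.) This proves (II), and also (III) for $2\kappa>m$.

(III) If $\kappa=0$ and $\psi=1$, only $\cA_m(0)$ can have a pole, and the
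specialization is a constant. Now let $1\le\kappa\le m/2$ and $\psi^2=1$. Then
$A_m(T;w)$ has at most a simple pole at $\kappa$, and none if $t>2\kappa$.

Suppose $b<t\le2\kappa$. Either $g_T(\kappa)=0$, or $t$ is even and \eqref{parity}
holds. In the second case a trivial zero cancels the pole if $t<2\kappa$, and there
is no pole if $t=2\kappa$, because $\chi_T\psi$ is then odd. Hence the residue of
$E^{(m)}$ at $w=\kappa$ is a holomorphic modular form supported on the $T\ge0$ with
$t\le2\kappa$. Its coefficients are
\begin{equation}\label{res}
2^{[(t+1)/2]}\operatorname*{Res}_{w=\kappa}A_{2\kappa}(\diag(T',0);w)
\end{equation}
times the nonzero constant
$2^{-\kappa}C_m\prod_{i=\kappa+1}^{[m/2]}L^*(1-2\kappa+2i,1)$.

Now approach $P$ $p$-adically along $1+X=\varepsilon(u)u^w$. The polar factor of
$A_{2\kappa}$ has the same residue as its $p$-adic counterpart. Its other
$L$-factors are values at non-positive integers, so they too agree with their
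counterparts. Therefore the coefficients of $(\cD_m\cG^{(m)})(P)$ vanish for
$t>2\kappa$, and for $t\le2\kappa$ they equal \eqref{res} times a constant
independent of $T$.
\end{proof}

\section{Hecke operators and the boundary}

For $l\nmid Mp$, let $\cH_l$ be the spherical Hecke algebra of $\Sp(2n,\Q_l)$ over
$\Z[1/l]$, acting on modular forms through their adelic lifts. An \emph{eigenform}
is a nonzero eigenvector of all the $\cH_l$. A character of $\cH_l$ is described by
its Satake multiset $S_l=\{1,\alpha_1^{\pm1},\dots,\alpha_n^{\pm1}\}$. The
coefficients of $\prod_{\alpha\in S_l}(z-\alpha)$ are the values of the character on
fixed elements of $\cH_l$. For an eigenform $F$ put
\[
L^*(s,F,\psi)=\prod_{l\nmid Mp}\prod_{\alpha\in S_l(F)}(1-\psi(l)\alpha l^{-s})^{-1}.
\]

We recall two facts about $F\in\sM^{(n)}_\kappa(N,\psi)$ from \cite{AZ}. First, each
Fourier coefficient of the image of $F$ under a given element of $\cH_l$ is a finite
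linear combination of those of $F$, whose coefficients are universal Laurent
polynomials in $\psi(l)l^\kappa$ over $\Z[1/l]$. Secondly, if $F$ is an eigenform and
$\Phi F\ne0$, then $\Phi F$ is an eigenform and Zharkovskaya's relation holds:
\begin{equation}\label{zh}
S_l(F)=S_l(\Phi F)\cup\{(\psi(l)l^{\kappa-n})^{\pm1}\}.
\end{equation}

The \emph{rank} of a form $F\ne0$ is the least rank of a matrix $T$ occurring in the
Fourier expansion of some $F\|\gamma$ with $\gamma\in\Sp(2n,\Z)$. Cusp forms are the
forms of rank $n$. The forms of rank at least $t$, together with $0$, form a space
stable under $\Sp(2n,\Q)$. Part (III) of the next lemma is the obstruction which
will make our weight bound sharp.

\begin{lem}\label{satake}
Let $F$ be a form of genus $n$, weight $\kappa$, rank $t$ and level prime to $l$.
Suppose that $F$ lies in a generalized eigenspace of $\cH_l$, with Satake multiset
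$S$.
\begin{enumerate}
\item[(I)] If $t=n$ or $2\kappa\le n+t$, then $S$ is stable under complex
conjugation, and $l^{-n}\le|\alpha|\le l^n$ for all $\alpha\in S$.
\item[(II)] $S=S'\cup\{(\zeta l^{\kappa-i})^{\pm1}\mid t<i\le n\}$, where $\zeta$ is
a root of unity and $S'$ belongs to a cusp form of genus $t$ \textup{(}with
$S'=\{1\}$ if $t=0$\textup{)}.
\item[(III)] If $\kappa<n$, then the elements of $S$ of absolute value
$l^{\kappa-n}$ form a multiset stable under complex conjugation.
\end{enumerate}
\end{lem}

\begin{proof}
(I) We first check that all forms of rank at least $t$ are square-integrable
(cf.\ Weissauer \cite{We}). On a Siegel domain, let $1\ll y_1\ll\dots\ll y_n$ be the
diagonal Jacobi coordinates of $\im Z$. A matrix $T\ge0$ of rank at least $t\ge1$ has
a nonzero diagonal entry of index at least $t$. So such a form and its translates are
$O(\exp(-cy_t))$ for some $c>0$; for $t=0$ they are bounded. The Petersson integral is
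taken against $\prod_iy_i^{\kappa-i}\,dy_i/y_i$. It converges if
$\sum_{i\ge j}(\kappa-i)<0$ for all $t<j\le n$, and this is our assumption.

Hence $S$ belongs to a unitary spherical representation. Each double coset in $\cH_l$
equals its inverse, so its eigenvalue is real and $S=\overline S$. The spherical
function is bounded, so the exponents are bounded by those of the trivial
representation. This gives the inequalities.

(II) Take the adelic constant term of $F$ along the parabolic subgroup with Levi
factor $\GL(n-t)\times\Sp(2t)$. This operation commutes with $\cH_l$, and the result
is given by the forms $\Phi^{n-t}(F\|\gamma)$. These are cuspidal and not all zero.
The constant term is invariant under $\SL(n-t,\mathbb R)$, so by strong approximation
it depends on $\GL(n-t)$ only through the determinant. It therefore lies in a finite
sum of representations induced, without normalization, from
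$\eta(\det)|\det|^\kappa\otimes\pi$, with $\eta$ of finite order and $\pi$ holomorphic
cuspidal. Their Satake multisets have the stated shape.

(III) By (I) we may assume that $t<n$ and $2\kappa>n+t$. Then the exponents $\kappa-i$
in (II) run from $\kappa-n$ to $\kappa-t-1\ge n-\kappa$. So the second multiset in (II)
contributes exactly $\zeta l^{\kappa-n}$ and $\zeta^{-1}l^{\kappa-n}$. Finally
$S'=\overline{S'}$ by (I).
\end{proof}

We turn to the operators at $p$. Since $p\mid N$, the operator
\[
F\|U=\sum_{B\in\Sym_n(\Z/p\Z)}F\|\delta_B=\sum_Ta(pT)\bq^T,
\qquad\delta_B=\mat1B0p,
\]
acts on $\sM^{(n)}_\kappa(N,\psi)$ and preserves $p$-integrality of Fourier
expansions. Hence $e=\lim_jU^{j!}$ exists. It is the projector onto the
\emph{semi-ordinary} forms, that is, onto the sum of the generalized eigenspaces with
unit eigenvalue.

For $0\le i\le n$, let $U^{(i)}$ be the Hecke operator
$a(T)\mapsto\sum_Aa({}^t\!ATA)$. Here $A$ runs over the integral matrices with
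$\det A>0$ and $\Z^n/A\Z^n\simeq(\Z/p\Z)^i$, modulo $\SL(n,\Z)$ on the right. These
operators preserve cusp forms and integrality, and they commute with each other, with
$U$ and with the $\cH_l$. Put
\[
Q(z)=\sum_{i=0}^n(-1)^ip^{i(i-1)/2}U^{(i)}z^i .
\]
By Tamagawa's identity \cite{AZ}, $Q(z)^{-1}$ is the generating series whose $j$-th
coefficient is the corresponding sum over all integral $A$ of determinant $p^j$. Since
$U^{(n)}=U^2$, we have $p^{n(n+1)/2}Q(p^{-n})\equiv\pm U^2\pmod p$. Thus
\emph{$Q(p^{-n})$ is invertible on semi-ordinary forms}.

The proof of the next lemma follows the cohomological method of Hida \cite{Hi} and
Taylor \cite{Tay}.

\begin{lem}\label{bounded}
The dimension of $e\sM^{(n)}_\kappa(M^2p,\chi)$ is bounded independently of
$\kappa>n+1$.
\end{lem}

\begin{proof}
Let $\Gamma\subset\Gamma_0(M^2p)$ be defined by $D\equiv1\pmod{M^2p}$. Put
$k=\kappa-n-1$, $d=n(n+1)/2$ and $V=\Sym^k(\bigwedge^n\Z^{2n})$. Let $v(Z)$ be the
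wedge product of the columns of
$\left[\begin{smallmatrix}Z\\1\end{smallmatrix}\right]$. The map
$F\mapsto F(Z)v(Z)^k\,dZ$ embeds the holomorphic forms of weight $\kappa$ for $\Gamma$
into $H^d(\Gamma,V\otimes\CC)$; see \cite[Theorem VI.5.5]{FC}.

Put $\Gamma'=\Gamma\cap\delta_0^{-1}\Gamma\delta_0$. The maps
$\gamma\mapsto\delta_0\gamma\delta_0^{-1}$ and $v\mapsto(p\delta_0^{-1})v$ induce a
map $H^d(\Gamma,V)\to H^d(\Gamma',V)$. With our normalization of $\|$, it sends the
class of $F$ to that of $F\|\delta_0$. Its composite with corestriction therefore
extends $U$.

The matrix $p\delta_0^{-1}=\diag(p1_n,1_n)$ acts on $V/pV$ with rank one, and $\Gamma'$
acts trivially on $V/pV$. So on $H^d(\Gamma,V/pV)$ the operator $U$ factors through
$H^d(\Gamma',\mathbb F_p)$. Since $H^d(\Gamma,V)/p$ embeds into $H^d(\Gamma,V/pV)$, the
number of unit eigenvalues of $U$ is at most $\dim H^d(\Gamma',\mathbb F_p)$.
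\end{proof}

\begin{lem}\label{cusps}
Let $\kappa>n(n+1)/2$ and $0\le r<n$. If $0\ne F\in e\sM^{(n)}_\kappa(p^\nu,\psi)$ and
$\Phi^{n-r}F=0$, then $F$ has rank greater than $r$.
\end{lem}

\begin{proof}
Consider the semi-ordinary forms killed by $\Phi^{n-r}$, modulo those of rank greater
than $r$. If this quotient is nonzero, it contains an eigenvector of $U$, represented
by a form $F$, with unit eigenvalue $\alpha$. For $\gamma\in\Sp(2n,\Z)$, let
$c(\gamma)$ be the supremum of the $p$-adic absolute values of the coefficients of
$F\|\gamma$ at matrices of rank at most $r$. It is finite, depends only on
$\Gamma_0(p^\nu)\gamma$, and vanishes on $\Gamma_0(p^\nu)$.

On these coefficients we have $\alpha F\|\gamma=\sum_BF\|\delta_B\gamma$. Write
$\delta_B\gamma=\gamma'\beta$ with $\gamma'\in\Sp(2n,\Z)$ and $\beta=\mat A*0D$
integral, and let $|\det A|=p^j$. The operator $\|\beta$ reindexes the Fourier
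coefficients, preserving rank, and multiplies them by roots of unity and by
$p^{j\kappa-n(n+1)/2}$. The lower left blocks $C,C'$ of $\gamma,\gamma'$ satisfy
$C'A=pC$. If $p\mid C$, the upper left block of $\delta_B\gamma$ is invertible modulo
$p$, so $j=0$.

Descending induction on $i$ now shows that $c$ vanishes on $\Gamma_0(p^i)$ for all
$i\ge1$. For arbitrary $\gamma$, the terms with $j=0$ have $\gamma'\in\Gamma_0(p)$ and
contribute nothing. The other terms carry a positive power of $p$. Hence
$\max c\le p^{-1}\max c$, so $c=0$. This contradicts the choice of $F$.
\end{proof}

\section{A twisted pullback formula}

Let $1\le r\le n$. Given $R\in\Mat_{n\times r}(\Z)$, bring it by $\GL(n,\Z)$ into the
form $\left[\begin{smallmatrix}R_0\\0\end{smallmatrix}\right]$ with $R_0$ square, and
put
\[
\rho(R)=\sum_{x\in\GL(r,\Z/M\Z)}\mathbf e\bigl(\tr({}^t\!R_0x)/M\bigr)\in\Z .
\]
This depends only on the elementary divisors of $R$ modulo $M$. Hence
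$\rho(R)=\sum_x\widehat\rho(x)\,\mathbf e(\tr({}^t\!Rx)/M)$ for a function
$\widehat\rho$ on $\Mat_{n\times r}(\Z/M\Z)$ which is invariant under
$\GL(n,\Z/M\Z)\times\GL(r,\Z/M\Z)$. For $n=r$, $\widehat\rho$ is the characteristic
function of $\GL(r,\Z/M\Z)$. For a periodic function $G$ on $\mathfrak H_{n+r}$ put
\[
G^\flat(Z,W)=\sum_x\widehat\rho(x)\,G\bigl(\diag(Z,W)+\Sigma_x\bigr),
\qquad \Sigma_x=\frac1M\begin{bmatrix}0&x\\{}^tx&0\end{bmatrix}.
\]
Applied formally to $\cG^{(n+r)}$, this gives a double series with coefficients
\[
k(T_1,T_2)=\sum_R\rho(R)\,\cA_{n+r}
\left(\begin{bmatrix}T_1&R/2\\{}^t\!R/2&T_2\end{bmatrix}\right),
\]
where $R$ runs over the finitely many integral matrices for which the argument is
semi-definite.

\begin{lem}\label{kernel}
\textup{(I)} If $G$ transforms with weight $\kappa$ and character $\psi$ under
$\Gamma_0(Mp^\nu)$, then $G^\flat$ does so under $\Gamma_0(N)$ in each variable.

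\textup{(II)} $k(pT_1,T_2)=k(T_1,pT_2)$.
\end{lem}

\begin{proof}
(I) Let $\gamma=\mat ABCD\in\Gamma_0(N)$ act on $Z$, embed it in $\Sp(2n+2r)$, and put
$x'={}^t\!Dx$. Since $M^2\mid C$ and $A\,{}^t\!D\equiv1\pmod M$, the matrix
$\mathbf n(\Sigma_x)\gamma\,\mathbf n(\Sigma_{x'})^{-1}$ is integral. Its lower left
block is $\diag(C,0)$, and its lower right block has determinant $\det D$. As
$\widehat\rho(x')=\widehat\rho(x)$, the assertion follows for $Z$. The argument for
$W$ is the same.

(II) If $T$ has blocks $pT_1,R/2,T_2$ and $g=\diag(1_n,p1_r)$, then $p^{-1}gTg$ has
blocks $T_1,R/2,pT_2$. These two matrices have the same rank, the same character
$\chi_T$ if the rank is even, and the same polynomials $F_l$ for $l\ne p$. So
$\cA_{n+r}$ takes the same value on them.
\end{proof}

For $g\in\sM^{(r)}_\kappa(N,\psi)$ and $h\in\sS^{(r)}_\kappa(N,\psi)$, put
$h^\sharp(W)=\det(W)^{-\kappa}h(-(NW)^{-1})$ and
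\[
(g,h)=\int_{\Gamma_0(N)\backslash\mathfrak H_r}
g(-\overline W)\,h^\sharp(W)\det(\im W)^{\kappa}\,d^*W,
\]
where $d^*W=\det(y)^{-r-1}\prod_{i\le j}dx_{ij}\,dy_{ij}$ for $W=x+\sqrt{-1}y$. This
is the usual bilinear form obtained from the Petersson product by the Fricke
involution. It is nondegenerate on cusp forms, and $U$ and the $\cH_l$ are self-adjoint
for it.

\begin{prop}\label{doubling}
Let $2\kappa>n+r$, let $h\in e\sS^{(r)}_\kappa(N,\psi)$ be an eigenform, and put
$K_h(Z)=\bigl(\cG^{(n+r)}(P)^\flat(Z,\,\cdot\,),h\bigr)$.
\begin{enumerate}
\item[(I)] $K_h$ is zero or an eigenform.
\item[(II)] If $n=r$, then
$K_h=c_P\,L^*(r+1-\kappa,h,\psi)\cdot h\|U^\nu Q(p^{-r})^{-1}$, where
\[
c_P=2\,(2\sqrt{-1})^{-r\kappa}M^{r(2r+1)}(p^\nu/\pi)^{r(r+1)/2}\prod_{j=0}^{r-1}j!\,.
\]
\end{enumerate}
\end{prop}

\begin{proof}
The integral $I(Z,w)=(E^{(n+r)}(\,\cdot\,,w)^\flat(Z,\,\cdot\,),h)$ is meromorphic in
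$w$, because $h$ decays rapidly. By Proposition~\ref{siegel}\,(II), its value at
$w=\kappa$ is $C_{n+r}K_h(Z)$. We study it for large $\operatorname{Re}\sigma$.

(I) The function $E^{(n+r)}(\,\cdot\,,w)^\flat$ is the restriction of an adelic Siegel
Eisenstein series which is spherical outside $N$. By Garrett's unfolding \cite{Ga},
$I(Z,w)$ is an Eisenstein series on $\Sp(2n)$. It is induced from a character of
$\GL(n-r)$ and from the cuspidal representation generated by $h^\sharp$, and it is
spherical outside $N$. So it is an eigenvector of each $\cH_l$, with eigenvalues entire
in $w$. This persists at $w=\kappa$.

(II) Now $\sigma=2r+1-w$. Absorbing $\Sigma_x$ into the summation variable, we see that
the series in $E^{(2r)}(\,\cdot\,,w)^\flat$ runs over the rational symmetric matrices
$R=\mat{R_1}{R_2}{{}^t\!R_2}{R_4}$ such that
\begin{equation}\label{support}
\text{$R_1,R_4$ are integral at all $l\mid N$,}\quad
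\text{$R_2$ is integral at $p$,}\quad
\text{$MR_2\in\GL(r,\Z_l)$ for $l\mid M$.}
\end{equation}
The coefficient of $J(\diag(Z,W)+R)$ is $\psi(\mu'(R))\mu'(R)^{-\sigma}$, where $\mu'$
is the part of $\mu$ prime to $N$. The terms with $\det R_2=0$ make up the negligible
orbits of the doubling method and are orthogonal to cusp forms \cite{GPR}. The others
correspond bijectively to the elements
\[
g=\mathbf n(R_4)\begin{bmatrix}0&-{}^t\!R_2\\R_2^{-1}&0\end{bmatrix}\mathbf n(R_1)
=\begin{bmatrix}*&*\\C&D\end{bmatrix}\in\Sp(2r,\Q)
\]
satisfying \eqref{support}, and
$\det(\diag(Z,W)+R)=\det(R_2)\det(CZ+D)\det(gZ+W)$.

Write $\det C=c'c''$, where $c'$ is a unit at the primes dividing $N$ and $c''>0$ is a
unit at all other primes. Comparing the Pl\"ucker coordinates of the graphs of $R$ and
$g$ gives $\mu'(R)=|c'|\mu'(g)$. Therefore
\[
\varphi(g):=\psi(\mu'(R))\mu'(R)^{-\sigma}J(R_2)
=\psi(\mu'(g))\mu'(g)^{-\sigma}\cdot\psi(c')(c'')^{\sigma}.
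\]
We unfold the integral and use the reproducing formula \cite{B1}
\begin{gather*}
\int_{\mathfrak H_r}J(Z-\overline W)\,h^\sharp(W)\det(\im W)^{\kappa+s}\,d^*W
=b(s)\det(\im Z)^{-s}h^\sharp(Z),\\
b(s)=(\sqrt{-1})^{-r\kappa}\,2^{r(r+3)/2-r\sigma}\,\pi^{r(r+1)/2}\,
\bG_r\bigl(\kappa+s-\tfrac{r+1}2\bigr)\big/\bG_r(\kappa+s).
\end{gather*}
This gives
\[
I(Z,w)=2b(s)\,L^*(\sigma,\psi)\prod_{i=1}^rL^*(2\sigma-2i,\psi^2)
\sum_{g}\varphi(g)\,(h^\sharp\|g)(Z),
\]
where $g$ satisfies \eqref{support} and is taken modulo $\Gamma_0(N)$ on the left.

By strong approximation and the shape of $\varphi$, the last sum is a product of
commuting local operators applied to $h^\sharp$. By B\"ocherer's identity \cite{B2},
the operator at $l\nmid N$ acts by the scalar
\[
(1-z)\prod_{i=1}^r(1-l^{2i}z^2)\prod_{\alpha\in S_l(h)}(1-\alpha l^rz)^{-1},
\qquad z=\psi(l)l^{-\sigma}.
\]
These scalars combine with the Dirichlet $L$-functions to give $L^*(\sigma-r,h,\psi)$.

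At the primes dividing $N$ we use the Iwahori factorization of $\Gamma_0(N)$. At
$l\mid M$, condition \eqref{support} defines a single coset. At $p$, left
multiplication changes $R_4$ arbitrarily, multiplies $R_2$ by $\GL(r,\Z_p)$ on the
right, and changes $R_1$ by $p^\nu R_2\Sym_r(\Z_p)\,{}^t\!R_2$. So representatives are
given by $R_4=0$, $R_2=A/M$ and $R_1=B$. Here $A$ is integral, has determinant a power
of $p$ and is taken modulo $\SL(r,\Z)$, and $B\in\Sym_r(\Z)$ is taken modulo
$p^\nu A\Sym_r(\Z)\,{}^t\!A$. For these representatives
\[
\varphi(g)\,(h^\sharp\|g)(Z)=(-1)^{r\kappa}(M^r/\det A)^{\sigma+\kappa}\,
h\bigl(p^{-\nu}A^{-1}(Z+B)\,{}^t\!A^{-1}\bigr).
\]
If $h=\sum a(T)\bq^T$, the sum of the last factor over $B$ is
$p^{\nu r(r+1)/2}(\det A)^{r+1}\sum_Ta(p^\nu\,{}^t\!ATA)\bq^T$. Summing over $A$, we
obtain
\[
I(\,\cdot\,,w)=2(-1)^{r\kappa}b(s)M^{r(\sigma+\kappa)}p^{\nu r(r+1)/2}
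L^*(\sigma-r,h,\psi)\cdot h\|U^\nu Q(p^{r+1-\sigma-\kappa})^{-1}.
\]
Continue this identity to $w=\kappa$, where $\sigma+\kappa=2r+1$ and $Q(p^{-r})$ is
invertible, and divide by $C_{2r}$. The value of $c_P$ follows from
\[
\bG_{2r}(r+\tfrac12)=\pi^{r^2/2}\bG_r(r+\tfrac12)\bG_r(\tfrac{r+1}2),\qquad
\bG_r(\tfrac r2)\bG_r(\tfrac{r+1}2)=\pi^{r^2/2}2^{-r(r-1)/2}\prod_{j=0}^{r-1}j!\,.
\qedhere
\]
\end{proof}

\begin{lem}\label{nonzero}
Fix $r\ge1$. For almost all tame points, $L^*(r+1-\kappa,h,\chi)\ne0$ for every
eigenform $h\in\sS^{(r)}_\kappa(M^2p,\chi)$.
\end{lem}

\begin{proof}
Let $\pi$ be an irreducible constituent of the cuspidal representation generated by
$h$. We use the local factors of Lapid and Rallis \cite{LaR}. They are multiplicative
under parabolic induction, they agree with the Langlands factors at infinity, and they
satisfy
\[
L^*(s,h,\chi)=\prod_{v\mid Mp\infty}\gamma(s,\pi_v\times\chi_v)\cdot
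L^*(1-s,h,\chi^{-1}).
\]
Put $s_0=r+1-\kappa$. For $\kappa>2r+1$, the Euler product on the right converges
absolutely at $s_0$ by Lemma~\ref{satake}\,(I), so it is nonzero. The archimedean
$L$-factor is $\Gamma_{\mathbb R}(s+\delta)\prod_{i=1}^r\Gamma_{\CC}(s+\kappa-i)$,
where $\delta\in\{0,1\}$ and $\delta\equiv\kappa+r\pmod 2$. Since $s_0+\delta$ is odd,
this factor is finite at both $s_0$ and $1-s_0$. So the archimedean $\gamma$-factor is
finite and nonzero at $s_0$.

Let $l\mid Mp$. The level is fixed, so $\pi_l$ lies in one of finitely many Bernstein
components \cite{Be}. An element of the Bernstein centre acts on the vectors of this
level through a fixed compactly supported function. Its eigenvalues on unitary
representations of this level are therefore bounded. It follows that the supercuspidal
support of $\pi_l$ is an unramified twist of one of finitely many fixed supports, with
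the real part of the twist bounded independently of $\kappa$. By multiplicativity, the
zeros and poles of $\gamma(s,\pi_l\times\chi_l)$ lie in a vertical strip independent of
$\kappa$. For large $\kappa$, the point $s_0$ lies outside this strip.
\end{proof}

\section{$\Lambda$-adic Klingen Eisenstein series}

Let $\MM^{(n)}$ be the module of all $\mathbf F\in\II[[\bq]]^{(n)}$ such that
$\mathbf F(P)\in\sM^{(n)}_\kappa(M^2p,\chi)$ for almost all tame $P$. It contains in
particular all families of tame level $M$. We call $\mathbf F$ \emph{cuspidal} if
almost all these specializations are cusp forms. The operator $U$ acts on $\MM^{(n)}$.
So does $\cH_l$, on replacing $\psi(l)l^\kappa$ by $\Psi(l)$ in its action on Fourier
coefficients.

\begin{lem}\label{lambda}
The limit $e=\lim_jU^{j!}$ exists coefficientwise on $\MM^{(n)}$, and $e\MM^{(n)}$ is
finitely generated over $\II$. Let $P$ be any arithmetic point and $\II_P$ the
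localization at its kernel. Then every $\II$-linear map $\ell:e\MM^{(n)}\to\II$ is a
finite $\II_P$-linear combination of Fourier coefficient functionals.
\end{lem}

\begin{proof}
A given coefficient of $\mathbf F\|U^{j!}$ forms a sequence in the compact ring $\II$.
Any two of its limit points agree at almost all tame points, so the sequence converges.

Linearly independent elements of $e\MM^{(n)}$ have a nonzero minor of Fourier
coefficients, so they stay independent at almost all points. By Lemma~\ref{bounded},
$e\MM^{(n)}$ has finite rank $d$. Take independent elements
$\mathbf F_1,\dots,\mathbf F_d$, and write $a_T$ for the $T$-th coefficient. Choose
$T_1,\dots,T_d$ so that $\Delta=\det(a_{T_j}(\mathbf F_i))$ has the least possible
valuation in the discrete valuation ring $\II_P$. The $a_{T_j}$ embed $e\MM^{(n)}$ into
$\II^d$, which proves finite generation.

Let $\mathbf G_1,\dots,\mathbf G_d$ be the basis of $e\MM^{(n)}\otimes\KK$ dual to the
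$a_{T_j}$. By Cramer's rule, their coefficients lie in $\II_P\cap\Delta^{-1}\II$, which
is a finitely generated $\II$-module. So there is $b\in\II$ with $b(P)\ne0$ such that
each $b\mathbf G_j$ is integral, and hence lies in $e\MM^{(n)}$. Thus
$\ell=\sum_j\ell(\mathbf G_j)a_{T_j}$ with $\ell(\mathbf G_j)\in\II_P$.
\end{proof}

In particular, the eigenvalues of an eigenform in $e\MM^{(n)}$ lie in $\II$.

Let $1\le r\le n$ and $\VV=e\MM^{(r)}\otimes\KK$. For $T_1$ of size $n$ put
$\mathbf k_{T_1}=\sum_{T_2}k(T_1,T_2)\bq^{T_2}$. By Proposition~\ref{siegel} and
Lemma~\ref{kernel}\,(I), we have $\cD_{n+r}\mathbf k_{T_1}\in\MM^{(r)}$. For a linear
form $\ell$ on $\VV$ we may therefore define
\[
\Theta_n(\ell)=\sum_{T_1}\ell(e\mathbf k_{T_1})\,\bq^{T_1}.
\]

\begin{prop}\label{theta}
Suppose that $\ell(e\MM^{(r)})\subset\II$. Then
$\cD_{n+r}\Theta_n(\ell)\in e\MM^{(n)}$. Its value at $P$ lies in
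$e\sM^{(n)}_\kappa(N,\psi)$ whenever $2\kappa>n+r$ or $P$ is $(n+r)$-special. Moreover
\[
\Theta_n(\ell)\|U=\Theta_n(\ell\circ U),\qquad
\Phi^{n-r}\Theta_n(\ell)
=2^{\,r-[(n+r+1)/2]}\prod_{i=r+1}^{[(n+r)/2]}\cZ_i\cdot\Theta_r(\ell).
\]
\end{prop}

\begin{proof}
The coefficients of $\cD_{n+r}\Theta_n(\ell)$ lie in $\II$ by the assumption on $\ell$.
Suppose first that $\ell=a_{T_2}$. By Lemma~\ref{kernel}\,(II),
\[
\ell(e\mathbf k_{T_1})=\lim_jk(T_1,p^{j!}T_2)=\lim_jk(p^{j!}T_1,T_2),
\]
so $\Theta_n(\ell)=e\sum_{T_1}k(T_1,T_2)\bq^{T_1}$. In this case the assertion about
the value at $P$ follows from Proposition~\ref{siegel}\,(III) and
Lemma~\ref{kernel}\,(I). By Lemma~\ref{lambda}, it then holds for every $\ell$.
Applying it to the tame points shows that $\cD_{n+r}\Theta_n(\ell)\in e\MM^{(n)}$.

The formula for $U$ follows from $\mathbf k_{pT_1}=\mathbf k_{T_1}\|U$. If the last
$n-r$ rows of $T_1$ vanish, so do those of every $R$ occurring in $k(T_1,T_2)$. The
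formula for $\Phi^{n-r}$ therefore follows from \eqref{A} and the definition of $\rho$.
\end{proof}

Fix a cuspidal eigenform $\ff\in e\MM^{(r)}$. Let $\VV_\ff\subset\VV$ be its
generalized eigenspace for the $\cH_l$. Choose a polynomial $\tau$ over $\KK$ in these
Hecke operators which acts on $\VV$ as the projector onto $\VV_\ff$. We identify the
dual $\VV_\ff^\vee$ with the space of linear forms $\ell$ on $\VV$ such that
$\ell=\ell\circ\tau$. Call $P$ \emph{admissible} if $\kappa>2r$ and
$0\ne\ff(P)\in\sS^{(r)}_\kappa(N,\psi)$. Almost all tame points are admissible.

\begin{prop}\label{iso}
The map $\Theta_r$ is an isomorphism from $\VV_\ff^\vee$ onto $\VV_\ff$. Hence there are
$\ell_\ff\in\VV_\ff^\vee$ and $\cL_\ff\in\KK^\times$ such that
\[
\ell_\ff(e\MM^{(r)})\subset\II,\qquad\Theta_r(\ell_\ff)=\cL_\ff\,\ff .
\]
For almost all admissible $P$ the following holds, with $f=\ff(P)$. If $f\|U=\alpha f$
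and $f\|Q(p^{-r})=\beta f$, then $\ell_\ff$ specializes on $\VV_\ff$ to
$\Omega_P^{-1}(\,\cdot\,,f)$ for some $\Omega_P\in\CC^\times$, and
\begin{equation}\label{interp}
\cL_\ff(P)=c_P\,\frac{\alpha^\nu}{\beta}\cdot
\frac{L^*(r+1-\kappa,f,\psi)}{\Omega_P},
\qquad \Omega_P\cdot\ell_\ff(\ff)(P)=(f,f).
\end{equation}
\end{prop}

\begin{proof}
Take $n=r$. Throughout the proof $P$ is admissible, and we discard finitely many points
as needed. Let $W_P$ be the generalized eigenspace of $f$ in $e\sM^{(r)}_\kappa(N,\psi)$.
By Lemma~\ref{satake}\,(II), a non-cuspidal element of $W_P$ would give an element of
$S_l(f)$ of absolute value $l^{\kappa-r}>l^r$. This is excluded by
Lemma~\ref{satake}\,(I). So $W_P$ consists of cusp forms, and its nonzero elements are
eigenforms. By self-adjointness, the pairing is nondegenerate on $W_P$. The operator
$\tau(P)$ is the identity on $W_P$, since it fixes $f$.

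Put $\mathbf v_T=\tau e\mathbf k_T\in\VV_\ff$. These elements lie in a finitely generated
$\II$-module, and $\mathbf v_T(P)\in W_P$. For $h\in W_P$, self-adjointness gives
$(\mathbf k_T(P),h)=(\mathbf v_T(P),h)$. So Proposition~\ref{doubling}\,(II) reads
\begin{equation}\label{key}
\sum_T(\mathbf v_T(P),h)\,\bq^T
=c_P\,L^*(r+1-\kappa,f,\psi)\cdot h\|U^\nu Q(p^{-r})^{-1}.
\end{equation}
If the $L$-value is nonzero, the right side is an automorphism of $W_P$ applied to $h$.
In that case the $\mathbf v_T(P)$ span $W_P$.

By Lemma~\ref{nonzero}, this happens at almost all tame points. At almost all of them, a
basis of $\VV_\ff$ also specializes to independent elements of $W_P$. Hence
\[
\dim\VV_\ff\le\dim W_P\le\dim\textstyle\sum_T\KK\mathbf v_T ,
\]
so the $\mathbf v_T$ span $\VV_\ff$. Consequently, at almost all admissible points some
$\mathbf v_T(P)$ is nonzero, and \eqref{key} shows that the $L$-value is nonzero there
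too. Thus a basis of $\VV_\ff$ specializes to a basis of $W_P$ for almost all admissible
$P$.

A given $\ell\in\VV_\ff^\vee$ therefore specializes to $(\,\cdot\,,h_P)$ for a unique
$h_P\in W_P$, and $\Theta_r(\ell)(P)$ is given by \eqref{key} with $h=h_P$. This lies in
$W_P$ for infinitely many $P$, so $\Theta_r(\ell)\in\VV_\ff$. As the $\mathbf v_T$ span
$\VV_\ff$, the map $\Theta_r$ is injective on $\VV_\ff^\vee$, and hence bijective. We
obtain $\ell_\ff$ by clearing the denominators of $\Theta_r^{-1}(\ff)$, which is possible
by Lemma~\ref{lambda}. Finally, for $\ell=\ell_\ff$ the right side of \eqref{key} equals
$\cL_\ff(P)f$. So $h_P$ is a nonzero multiple $f/\Omega_P$ of $f$, and \eqref{interp}
follows.
\end{proof}

We fix any such $\ell_\ff$. For all $n\ge r$ we define the \emph{semi-ordinary
$\Lambda$-adic Klingen Eisenstein series} by
\[
\cE^{(n)}_\ff=\Theta_n(\ell_\ff),\qquad
\overline{\cE}{}^{(n)}_\ff=\cD_{n+r}\,\cE^{(n)}_\ff .
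\]
For $r=0$ we take $\ff=1$, $\cE^{(n)}_\ff=\cG^{(n)}$ and $\cL_\ff=\cL(\chi\omega^a;X)$.
In this case $\ff(P)$ counts as a nonzero cusp form at every $P$, with $S_l=\{1\}$ and
$U$-eigenvalue $1$. We can now state the main theorem.

\begin{thm}\label{main}
Let $p$ be any prime, $M$ any positive integer prime to $p$, and $\chi$ any character
modulo $M$ with $\chi\omega^a$ even. Let $0\le r\le n$ with $n\ge1$, and let
$\ff\in e\MM^{(r)}$ be a cuspidal eigenform.
\begin{enumerate}
\item[(I)] The series $\overline{\cE}{}^{(n)}_\ff$ is an eigenform in
$e\MM^{(n)}\subset\II[[\bq]]^{(n)}$, and
\begin{gather*}
\Phi^{n-r}\cE^{(n)}_\ff=\mathcal C\,\ff,\qquad
\mathcal C=2^{\,r-[(n+r+1)/2]}\,\cL_\ff\prod_{i=r+1}^{[(n+r)/2]}\cZ_i\ne0,\\
S_l(\cE^{(n)}_\ff)=S_l(\ff)\cup\{(\Psi(l)l^{-i})^{\pm1}\mid r<i\le n\}.
\end{gather*}
If $\ff$ is an eigenvector of $U$, so is $\cE^{(n)}_\ff$, with the same eigenvalue.

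\item[(II)] If $\kappa\ge(n+r+1)/2$, or if $P$ is $(n+r)$-special, then
\[
\overline{\cE}{}^{(n)}_\ff(P)\in e\sM^{(n)}_\kappa(M^2p^\nu,\psi).
\]
For $r=0$ the level may be replaced by $Mp^\nu$.

\item[(III)] Let $r<n$. Apart from the points in \textup{(II)}, the series
$\overline{\cE}{}^{(n)}_\ff$ is classical at only finitely many arithmetic points. At
each of these, either it vanishes or $\ff(P)$ is not a nonzero cusp form.

\item[(IV)] Let $r<n$ and $\kappa>n+r+1$, and suppose that $f=\ff(P)$ is a nonzero cusp
form of level $N$. Then $\cE^{(n)}_\ff(P)$ is a linear combination of
$\Sp(2n,\Q)$-translates of Klingen Eisenstein series of cusp forms of genus $r$. If
moreover $M=1$ and $\kappa>n(n+1)/2$, then
\[
\cE^{(n)}_\ff(P)=\mathcal C(P)\cdot e[f]^n_r ,
\]
where $[f]^n_r$ is the Klingen series for $\Gamma_0(p^\nu)$ with character $\psi$,
normalized by $\Phi^{n-r}[f]^n_r=f$.

\item[(V)] If $M=1$, every eigenform in $e\MM^{(n)}$ is a $\KK$-multiple of
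$\cE^{(n)}_\ff$ for some $r$ and $\ff$.
\end{enumerate}
\end{thm}

\begin{proof}
(I), (II). For $r=0$ these follow from Proposition~\ref{siegel} and \eqref{zh}, because
$E^{(n)}(Z,w)$ is an eigenvector of the $\cH_l$ and $\cA_n(pT)=\cA_n(T)$.

Let $r\ge1$. Integrality, the formula for $\Phi^{n-r}$ and (II) follow from
Propositions~\ref{theta} and~\ref{iso}. At almost all tame points,
$\ell_\ff(e\mathbf k_{T_1})$ specializes to $(\mathbf k_{T_1}(P),h_P)$, as in the proof
of Proposition~\ref{iso}. Thus $\cE^{(n)}_\ff(P)=K_{h_P}$. This is an eigenform by
Proposition~\ref{doubling}\,(I), and its Satake multisets are given by \eqref{zh}. The
resulting eigenvalue equations hold at infinitely many points, so they hold over $\II$.
If $\ff\|U=\boldsymbol\alpha\ff$, then
$\Theta_r(\ell_\ff\circ U)=\boldsymbol\alpha\Theta_r(\ell_\ff)$. By injectivity
$\ell_\ff\circ U=\boldsymbol\alpha\ell_\ff$, and so
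$\cE^{(n)}_\ff\|U=\boldsymbol\alpha\cE^{(n)}_\ff$.

(III) A nonzero series vanishes at only finitely many points. So suppose that
$F=\overline{\cE}{}^{(n)}_\ff(P)$ is classical and nonzero, at a point not covered by
(II). A nonzero holomorphic form of weight $\kappa\le0$ is a constant of weight $0$ and
trivial character. Hence
\[
1\le\kappa\le(n+r)/2<n,\qquad\psi^2\ne1 .
\]
Let $l\nmid Mp$ be any prime with $\psi(l)^2\ne1$. Among the numbers
$(\psi(l)l^{\kappa-i})^{\pm1}$ with $r<i\le n$, the only one of absolute value
$l^{\kappa-n}$ is $\xi=\psi(l)l^{\kappa-n}$. Indeed, a second one would require
$i=2\kappa-n\le r$. Now $\xi\ne\overline\xi$, and by Lemma~\ref{satake}\,(III) these two
numbers have the same multiplicity in $S_l(F)$. By (I), it follows that
\begin{equation}\label{mult}
\text{$\overline\xi$ occurs exactly once more often than $\xi$ in the specialization
of $S_l(\ff)$ at $P$.}
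\end{equation}
By Lemma~\ref{satake}\,(I), this is impossible if $\ff(P)$ is a nonzero cusp form.

It remains to prove finiteness. Fix one prime $l\nmid Mp$ and one of the finitely many
possible weights $\kappa$. Put $H(z)=\prod_{\alpha\in S_l(\ff)}(z-\alpha)\in\II[z]$.
Either $\psi(l)^2=1$ or \eqref{mult} holds. In both cases $P$ is a zero of
\[
\bigl(\Psi(l)^2-l^{2\kappa}\bigr)\,H\bigl(\Psi(l)^{-1}l^{2\kappa-n}\bigr)\in\II .
\]
This element is nonzero. Indeed, at a tame point of large weight $k$, the argument of $H$
has absolute value $l^{2\kappa-n-k}<l^{-r}$, so it is not a root by
Lemma~\ref{satake}\,(I). Hence there are only finitely many such $P$.

(IV) The largest absolute value in the specialization of $S_l(\cE^{(n)}_\ff)$ is
$l^{\kappa-r-1}$, and this exceeds $l^n$. Let $F$ be any eigenform of weight $\kappa$
with this multiset, and let $t$ be its rank. We apply Lemma~\ref{satake}\,(I) and (II).
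If $t<r$, some element of $S_l(F)$ has absolute value $l^{\kappa-t-1}>l^{\kappa-r-1}$. If
$t>r$, all its elements have absolute value at most $\max(l^n,l^{\kappa-r-2})$. Both are
impossible, so $t=r$.

For $\kappa>n+r+1$, the space of forms of rank at least $r$ is the direct sum of two
subspaces stable under $\Sp(2n,\Q)$. One is spanned by the translates of Klingen series
from genus $r$, and the other consists of the forms of rank greater than $r$
\cite{Kl,Ha}. By the preceding paragraph, the second component of $\cE^{(n)}_\ff(P)$ is
zero. This proves the first assertion.

Now let $M=1$ and $\kappa>n(n+1)/2$. The form $\cE^{(n)}_\ff(P)-\mathcal C(P)\,e[f]^n_r$
is semi-ordinary, has the same Hecke eigenvalues, and is killed by $\Phi^{n-r}$. If it
were nonzero, it would have rank greater than $r$ by Lemma~\ref{cusps}. We have just
excluded this.

(V) Let $\mathbf F\in e\MM^{(n)}$ be an eigenform, and let $r$ be minimal with
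$\ff=\Phi^{n-r}\mathbf F\ne0$. If $r=0$, we rescale so that $\ff=1$. Otherwise $\ff$ is
an eigenform in $e\MM^{(r)}$ by \eqref{zh}, and it is cuspidal by Lemma~\ref{cusps},
because $\Phi\ff=0$. If $r=n$, then $\cE^{(n)}_\ff=\cL_\ff\mathbf F$. If $r<n$, the last
argument in (IV) shows that $\cE^{(n)}_\ff-\mathcal C\,\mathbf F$ vanishes at almost all
tame points. Hence it is zero.
\end{proof}

\begin{rem}
For $r=0$, Theorem~\ref{main} contains Fact~\ref{fact}, and $\cD_n$ divides the multiplier
$\mathcal B^{(n)}$ used in \cite{Kaw}. For $r=n$, part (II) shows that every cuspidal
eigenform in $e\MM^{(n)}$ is classical at almost all arithmetic points of weight
$\kappa\ge n+1$. The assumption $r<n$ in (III) is needed, since CM families of genus one
have infinitely many classical points of weight one.

The theorem leaves two matters open. We do not decide classicality at the finitely many
points allowed by (III) where $\ff(P)$ fails to be a nonzero cusp form. Also, for $M>1$
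there are several boundary components of each genus. We construct one Eisenstein family for
each $\ff$, and we do not claim that these span all Eisenstein families of that level.
\end{rem}

\end{document}
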